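\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cz}{\mathcal{C}_0}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Ve}{V_{\bar0}}
\newcommand{\Vo}{V_{\bar1}}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\mathrm{id}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

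\title{Skein modules of $3$-manifolds for the Lie superalgebra $\gl(m|n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $\gl(m|n)$ webs of Queffelec--Sartori and Tubbenhauer--Vaz--Wedrich define a skein module for every oriented $3$-manifold $M$. We study it when $M$ is closed and $q$ is not a root of unity. We show that the stated skein module of $M$ minus a ball is the tensor product of the skein modules for $\gl(m|0)$ and $\gl(0|n)$. We prove that the $\gl(m|n)$-skein module is finite dimensional, with an explicit bound, which extends Witten's finiteness conjecture to the general linear supergroups. For $\gl(1|1)$ we find the dimension for every $M$: it is $|\Tors H_1(M)|^2$ if $b_1(M)=0$, and one more otherwise.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Skein modules for classical Lie algebras}
The relations of a web calculus are local, so they can be imposed in any oriented $3$-manifold $M$. The resulting vector space is the \emph{skein module} of $M$. For $\gl_1$, closed $M$ and generic $q$, Przytycki \cite{Prz} found that its dimension is $|\Tors H_1(M)|$. In higher rank, exact dimensions are known only for special manifolds, such as the $3$-torus \cite{GJV}.

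The main general statement is Witten's conjecture that the generic skein module of a closed manifold is finite dimensional. Gunningham, Jordan and Safronov \cite{GJS} treated reductive groups by deformation quantization; see \cite{Bel} for the role of completions in that argument. Belletti--Detcherry \cite{BD} gave an effective proof for $\mathrm{SL}_2$, and Jordan--Romaidis \cite{JR} proved holonomicity for $\mathrm{SL}_2$ and $\mathrm{GL}_2$. Belletti \cite{Bel} bounded the dimension for $\mathrm{SL}_2$ at all parameters that are not roots of unity.

\subsection{Skein theory for \texorpdfstring{$\gl(m|n)$}{gl(m|n)}}
Webs for $U_q(\gl(m|n))$ were developed in \cite{QS,TVW}. The case $\gl(1|1)$ is the skein theory of the Alexander polynomial \cite{Sar}. Enugandla \cite{En} recently found bases for upward $\gl(1|1)$ webs in a disc, and proposed studying this skein theory on more general surfaces. Garoufalidis--Yu \cite{GY} studied $\mathfrak{sl}_{2|1}$ webs in the ball and the solid torus, in the setting of admissible skein modules \cite{CGP}.

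We know of no earlier finiteness theorem or dimension formula for a Lie superalgebra that covers all closed manifolds. Two features distinguish the super case. Once duals are allowed, the web category is not semisimple, so closed skeins are not simply the invariants of a stated skein module. Also, rings of supertraces are in general not finitely generated.

\subsection{Main results}
Let $\kk$ be a field of characteristic zero, and let $q\in\kk^\times$ not be a root of unity. Let $M$ be a closed connected oriented $3$-manifold, and let $M^\circ$ be $M$ minus an open ball. We write $\Sk_{m|n}(M)$ for the skein module. It is the HOMFLYPT skein module modulo one further relation, namely that the Young idempotent of the $(m+1)\times(n+1)$ rectangle vanishes. In the \emph{stated} skein module $S_{m|n}(M^\circ)$, strands may also end on the boundary, where they are labelled by vectors.

Our first result is that the stated skein module depends only on the even part of $\gl(m|n)$.

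\begin{thm}\label{thm:dec}
For all $m,n\ge0$ there is an isomorphism of vector spaces
\[S_{m|n}(M^\circ)\simeq \Sk_{m|0}(M)\otimes\Sk_{0|n}(M).\]
If $mn\neq0$, there is an exact sequence
\[\Sk_{m|0}(M)\otimes\Sk_{0|n}(M)\longrightarrow \Sk_{m|n}(M)\longrightarrow\Sk_{m-1|n-1}(M)\longrightarrow0.\]
\end{thm}

The two factors are the $\gl_m$ theory at $q$ and, up to signs, the $\gl_n$ theory at $-q^{-1}$. Thus a computation for general linear groups gives the stated skein module for the supergroups as well. The isomorphism is a Berezin integral along each component of a surgery link. It is a relative form of Hennings's use of integrals \cite{Hen}, and an analogue of Penkov's theorem that $D$-modules on a supermanifold depend only on the underlying manifold \cite{Pen}.

\begin{thm}\label{thm:fin}
The space $\Sk_{m|n}(M)$ is finite dimensional for all $m,n\ge 0$. More precisely, a Heegaard diagram of $M$ of genus $g$ determines an integer $c\ge1$, independent of $m$, $n$ and $q$, such that
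\[\dim\Sk_{m|n}(M)\le\big(\min(m,n)+1\big)\big((m+n+1)c\big)^{g(m^2+n^2)}.\]
\end{thm}

The proof uses neither Theorem \ref{thm:dec} nor the earlier finiteness theorems. It is a growth count in the spirit of Bernstein's inequality \cite{Ber}, carried out one $2$-handle at a time as in \cite{JR}.

For $\gl(1|1)$ we also determine the kernel in the exact sequence.

\begin{thm}\label{thm:11}
For every $M$,
\[\dim\Sk_{1|1}(M)=\begin{cases}|H_1(M)|^2&\text{if }b_1(M)=0,\\ |\Tors H_1(M)|^2+1&\text{if }b_1(M)>0.\end{cases}\]
\end{thm}

For example, the dimension is $p^2$ for a lens space $L(p,r)$, and $2$ for the product of any closed oriented surface with a circle. The dichotomy parallels Ohtsuki's vanishing theorem for Hennings invariants \cite{Oht}. We do not determine the kernel for the other pairs $(m,n)$ with $mn\ne0$.

\subsection{Outline}
Section \ref{sec:prelim} recalls the skein category and introduces stated skein modules. Theorem \ref{thm:fin} is proved in Section \ref{sec:fin}, Theorem \ref{thm:dec} in Section \ref{sec:dec}, and Theorem \ref{thm:11} in Section \ref{sec:11}.

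\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We put $z=q-q^{-1}$, $d=m^2+n^2$ and $U=U_q(\gl(m|n))$. The defining representation is $V=\Ve\oplus\Vo$, and a \emph{word} is a tensor product of copies of $V$ and $V^*$. Modules have integral weights, the parity of a vector is determined by its weight, and the Koszul sign rule is in force. The element $K^\mu$ acts on vectors of weight $\nu$ by $q^{(\mu,\nu)}$. Since $\Sk_{0|0}(M)=\kk$, we assume $m+n\ge1$.

\subsection{The skein category}
Consider framed oriented tangles modulo the HOMFLYPT relations. The difference of the two crossings is $z$ times the smoothing, a positive curl is $q^{m-n}$, and the unknot is $(q^{m-n}-q^{n-m})/z$. The endomorphisms of $r$ upward strands form the Hecke algebra, which is split semisimple. Let $\pi_\lambda$ be a primitive idempotent of shape $\lambda$, where a single row corresponds to the eigenvalue $q$ of the crossing.

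\begin{definition}
Impose in addition that $\pi_\lambda=0$ for the rectangle with $m+1$ rows and $n+1$ columns. Let $\A$ be the additive idempotent completion of the resulting category. Let $\Sk_{m|n}(M)$ be the span of the framed oriented links in $M$, including the empty link $\emptyset$, modulo the same local relations.
\end{definition}

\begin{thm}[Schur--Weyl duality]\label{thm:sw}
The Reshetikhin--Turaev functor identifies $\A$ with a full subcategory of $U$-modules. The modules $L_\lambda=\pi_\lambda V^{\otimes|\lambda|}$ with $\lambda_{m+1}\le n$ are absolutely simple and pairwise non-isomorphic, and their characters are the hook Schur functions. On the summand $L_{\lambda+\square}$ of $L_\lambda\otimes V$, the double braiding is $q^{2j}$, where $j$ is the content of $\square$.
\end{thm}

For generic $q$, see \cite{BR,Mit,QS}. The general case follows because the integral form of $U$ maps onto the $q$-Schur superalgebra \cite{DG}. Bending strands reduces morphisms between arbitrary words to endomorphisms of $V^{\otimes r}$. Exterior powers are summands of words, so webs define the same skein module as links.

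\subsection{The odd generators}
Let $U_0\subset U$ be the Hopf subalgebra for $\gl(m|0)\oplus\gl(0|n)$, with $R$-matrix $R^0$. Its finite-dimensional modules form a semisimple ribbon category $\Cz$, the product of the categories for $\gl(m|0)$ and $\gl(0|n)$. Let $\chi$ be the sum of the positive odd roots. Then $K^\chi$ is grouplike and central in $U_0$, and the pivotal elements of $U$ and $U_0$ differ by $K^{\chi}$.

For a $U$-module $X$, the two crossings on $X\otimes V$ are block triangular:
\begin{equation}\label{eq:ports}
R_{XV}=R^0_{XV}(1+f),\qquad R_{VX}^{-1}=(R^0_{VX})^{-1}(1+e).
\end{equation}
Here $f$ has only the block $\Vo\to\Ve$, and $e$ has only the block $\Ve\to\Vo$. We draw $V$ in front of $X$ in the first crossing and behind it in the second. Bending $V$ gives morphisms in $\Cz$, natural in $X$,
\[e\colon X\otimes W^+\to X,\qquad f\colon X\otimes W^-\to X,\]
where $W^+=\Ve\otimes\Vo^*$ and $W^-=\Vo\otimes\Ve^*$ are simple. We draw them as edges ending on the right side of the strand $X$, and call them \emph{ports}. They have the following properties.

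\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item A port on $X\otimes X'$ is the sum of the port on $X'$ and the port on $X$. In the latter the edge passes in front of $X'$ for $f$, and behind it for $e$.
\item Adjacent ports $e$ and $f$ can be exchanged by crossing their edges, modulo $\Cz$-diagrams in which both ports have disappeared.
\item Iterated ports factor through graded algebras $\Lambda^\pm$ in $\Cz$, generated by $W^\pm$, with Hilbert series $(1+x)^{mn}$. The top components are invertible, of weights $\pm\chi$, and multiplication pairs complementary degrees perfectly. For $1\le b\le mn$, splitting off one edge by (P1) gives a surjection $\Lambda^\pm_b\otimes(W^\pm)^*\to\Lambda^\pm_{b-1}$. Viewed in $U$, the spaces $\Lambda^-$, $U_0$, $\Lambda^+$ give a tensor decomposition of $U$, in any order.
\item For homogeneous bases $f^I$ of $\Lambda^-$ and $e^J$ of $\Lambda^+$,
\[R_{XX'}=R^0_{XX'}\sum\nolimits_I f^I\otimes\tilde e_I,\qquad R_{X'X}=\Big(\sum\nolimits_J e^J\otimes\tilde f_J\Big)R^0_{X'X}.\]
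Here $\tilde e_I$ and $\tilde f_J$ are bases of the analogous algebras of ports bent round to the left of the strand. As a diagram, each sum consists of edges joining a port on $X$ to a port on $X'$.
\end{enumerate}

Property (P1) is the hexagon identity. For (P2), write down that the braiding $X\otimes V\to V\otimes X$ commutes with the port $e$, and take the block $\Vo\to\Ve$. Properties (P3) and (P4) are the PBW theorem and the product formula for the $R$-matrix \cite{KT,Yam}, for a convex order with the odd roots at one end. They present $U$ as a double bosonization over $U_0$ \cite{Maj}. The $\Lambda^\pm$ are the coinvariants of the two parabolic subalgebras, and are mutually dual finite-dimensional Nichols algebras. The perfect pairing is Poincar\'e duality for such algebras \cite{HS}, and the surjectivity in (P3) is its transpose.

Put $\Ind Y=U\otimes_{U_0}Y$ for $Y\in\Cz$. Let $T=L_{(n^m)}$, which is the trivial module if $mn=0$.

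\begin{lemma}\label{lem:ind}
We have $T\otimes T^*\simeq\Ind\kk$, and $\Ind Y\in\A$ for every $Y\in\Cz$.
\end{lemma}

\begin{proof}
The module $T$ has dimension $2^{mn}$ \cite{BR}, and its highest weight vector $v$ spans a $U_0$-submodule. Let $v^*$ be the lowest weight vector of $T^*$. Then $v\otimes v^*$ is $U_0$-invariant. Applying $\Lambda^+$ to it gives $v\otimes T^*$, which generates $T\otimes T^*$. The resulting surjection $\Ind\kk\to T\otimes T^*$ is bijective by dimension. Finally $\Ind\kk\otimes X\simeq\Ind(X|_{U_0})$, and every simple $Y$ is a summand of the restriction of some word $X$.
\end{proof}

\subsection{Stated skein modules}
A \emph{marked} manifold is a compact oriented $3$-manifold $Z$ with an interval in its boundary. Let $\Sk(Z;X)$ be the skein module of tangles whose ends on the interval spell the word $X$. It is contravariant in $X$, and extends to all $X\in\A$.

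\begin{definition}[see \cite{GJS,Le}]
The \emph{stated skein module} $S(Z)=S_{m|n}(Z)$ is the quotient of $\bigoplus_X\Sk(Z;X)\otimes X$ by the relations $(w\circ h)\otimes x=w\otimes h(x)$, for morphisms $h$ in $\A$. The vector $x$ is the \emph{state}, and $U$ acts on $S(Z)$ through the states.
\end{definition}

In particular, a strand that has been pulled to the marking can be cut there, by summing over dual bases of states.

\begin{lemma}\label{lem:yoneda}
We have $S(Z)\simeq\bigoplus_Y\Sk(Z;\Ind Y)\otimes Y$, summed over the simple $Y\in\Cz$. Moreover $U$ acts trivially on $S(M^\circ)$, so that $S(M^\circ)\simeq\Sk(M^\circ;T\otimes T^*)$.
\end{lemma}

\begin{proof}
Frobenius reciprocity gives $X\simeq\bigoplus_Y\Hom(\Ind Y,X)\otimes Y$, naturally in $X$. The first claim follows from Lemma \ref{lem:ind} and the Yoneda lemma.

An arc encircling all ends of a tangle can be pulled off over the sphere $\partial M^\circ$, as in \cite{GJS}. So the double braiding of $S(M^\circ)$ with $V$ is the identity. By \eqref{eq:ports} it equals $(1-e)R^0_{21}R^0_{12}(1+f)$. Comparing blocks gives $e=f=0$ and $R^0_{21}R^0_{12}=1$. On a highest weight vector of weight $\mu$, the last operator has diagonal entries $q^{2(\mu,\nu)}$, where $\nu$ runs over the weights of $V$. Hence $\mu=0$.
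\end{proof}

\begin{corollary}\label{cor:exact}
If $mn=0$, then $S_{m|n}(M^\circ)\simeq\Sk_{m|n}(M)$. Otherwise there is an exact sequence
\[S_{m|n}(M^\circ)\to\Sk_{m|n}(M)\to\Sk_{m-1|n-1}(M)\to0.\]
\end{corollary}

\begin{proof}
The first claim is Lemma \ref{lem:yoneda}. For the second, $\Sk_{m-1|n-1}(M)$ is by definition the quotient of $\Sk_{m|n}(M)$ by the skeins containing a strand coloured $T$. Pulling this strand to the marking shows that they span the image of $\Sk(M^\circ;T\otimes T^*)$ under joining the two ends.
\end{proof}

\section{Growth and finiteness}\label{sec:fin}

\subsection{Handlebodies}
Let $H$ be the algebra of matrix coefficients of $\A$, that is, $\bigoplus_X X\otimes X^*$ modulo moving morphisms from one factor to the other. As in Lemma \ref{lem:yoneda},
\begin{equation}\label{eq:H}
H\simeq\bigoplus\nolimits_Y Y\otimes(\Ind Y)^*.
\end{equation}
Let $H_s$ be the span of the coefficients of words of length at most $s$. Let $P_r$ be the span of the coefficients of $V^{\otimes r}$.

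Cutting along meridian discs identifies the stated skein module of a genus $g$ handlebody with $H^{\otimes g}$ \cite[Section 2]{GJS}. A tangle meeting the discs in at most $s$ points lies in $H_s^{\otimes g}$.

\begin{lemma}\label{lem:count}
We have $\dim H_s\le4^{mn}\binom{(m+n+1)s+d}{d}$. The spaces $P_r\simeq\bigoplus_{|\lambda|=r}L_\lambda\otimes L_\lambda^*$ are linearly independent, and
\[p(N):=\sum_{r\le N}\dim P_r\sim4^{mn}N^d/d!\qquad(N\to\infty).\]
\end{lemma}

\begin{proof}
In \eqref{eq:H}, the space $H_s$ involves only those $Y$ that occur in words of length at most $s$, and each contributes at most $4^{mn}(\dim Y)^2$. Tensoring with the $s$-th powers of the two determinants makes $Y$ polynomial of degree at most $(m+n+1)s$. The sum of $(\dim Y)^2$ over such modules counts the polynomials of at most that degree in $d$ variables.

The description of $P_r$ follows from Theorem \ref{thm:sw} by pairing with $U$. By the super Cauchy identity, $\dim P_r$ counts the polynomials of degree $r$ in $d$ even and $2mn$ odd variables.
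\end{proof}

\subsection{Derivations in the solid torus}
Let $\Omega$ be a marked solid torus. Let $C$ be a core arc, leaving the marking at a point $1$ and returning at a point $2$ to its right. Then $S(\Omega)=H$ is spanned by the stated cables of $C$. A stated arc in a collar of $\partial\Omega$, with its ends to the right of all others, acts on $H$ from the right.

Let $A$ be the arc that leaves the marking at a point $3$, runs backwards parallel to $C$, and returns at a point $4$. Let $A'$ be the arc that first encircles $C$ next to the point $2$, and then follows $A$. Colour both by $V$. For each choice of states, we call the operator $A'-A$ a \emph{derivation}.

\begin{lemma}\label{lem:der}
Every linear functional on $P_r$ has the form $a\mapsto a\Pi\in P_0=\kk$, where $\Pi$ is a combination of $r$-fold products of derivations. Such a $\Pi$ annihilates $P_{r'}$ for $r'<r$.
\end{lemma}

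\begin{proof}
On $P_r$, we pass from $A'$ to $A$ by changing $r$ crossings. By the HOMFLYPT relation, $A'-A$ is a combination of tangles in which $A$ is smoothed with one strand of the cable. These two strands are antiparallel, so the smoothing creates a U-turn that retracts through the meridian disc. Thus derivations map $P_r$ to $P_{r-1}$, and annihilate $P_0$.

It remains to show that if $r\ge1$ and all derivations annihilate $a\in P_r$, then $a=0$. By induction, the $r$-fold products then have no common kernel in $P_r$, and so they span its dual.

Add an arc antiparallel to $A$, with ends $5$ and $6$ further to the right. Sum over the states at $4$ and $5$ so as to join these ends, and retract the resulting U-turn along $A$. This turns $A$ into a trivial arc, and $A'$ into an arc that encircles $C$ next to the point $2$. Hence these two stated arcs have the same effect on $a$.

The encircling arc acts on the second factor of $L_\lambda\otimes L_\lambda^*$, by the double braiding with $V$. If $a$ has a nonzero $\lambda$-component, there is therefore a nonzero $\xi\in L_\lambda^*$ such that the double braiding fixes $\xi\otimes V$ pointwise. The vectors with this property form the kernel of a morphism $L_\lambda^*\to L_\lambda^*\otimes V\otimes V^*$. By simplicity, the double braiding is trivial on $L_\lambda^*\otimes V$, and hence on $L_\lambda\otimes V$. But a box can be added to the first row of $\lambda$ if $m\ge1$, and to the first column if $n\ge1$. Its content is nonzero, which contradicts Theorem \ref{thm:sw}.
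\end{proof}

\subsection{Attaching \texorpdfstring{$2$}{2}-handles}
Let $Z$ be a marked manifold with connected boundary. Let $Z'$ be obtained by attaching a $2$-handle along a non-separating curve. Choose a one-holed torus $\Sigma\subset\partial Z$ that contains the curve and touches the left end of the marking. The handle and a thickening of $\Sigma$ form a solid torus $\Omega$, and $Z'=\Omega\cup_\Sigma Z$.

Juxtaposition gives a pairing $H\otimes S(Z)\to S(Z')$, written $a\cdot w$. An arc in a collar of $\Sigma$ can be pushed into either piece. So derivations also act on $S(Z)$, and $(a\Pi)\cdot w=a\cdot(\Pi w)$. Choose bases $a_{r,i}$ of the $P_r$, and elements $\Pi_{r,i}$ representing the dual bases as in Lemma \ref{lem:der}.

\begin{proposition}\label{prop:drill}
If $w_1,\dots,w_l\in S(Z)$ have linearly independent images in $S(Z')$, then the elements $\Pi_{r,i}w_j$ are linearly independent in $S(Z)$.
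\end{proposition}

\begin{proof}
Suppose $\sum c_{r,i,j}\Pi_{r,i}w_j=0$, and let $r$ be minimal such that some $c_{r,i,j}$ is nonzero. Pair the relation with $a_{r,i}$. The terms of higher degree vanish, and we obtain $\sum_jc_{r,i,j}w_j=0$ in $S(Z')$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fin}]
A Heegaard diagram presents $M^\circ$ as a marked handlebody $Z_0$ with $g$ two-handles attached. Let $Z_j$ be the union of $Z_0$ with the first $j$ handles. For the $j$-th handle, choose $\Sigma\subset\partial Z_0$ disjoint from the other attaching curves. Fix meridian discs of $Z_0$, and let $c_j$ be the number of points in which the corresponding arcs $A$ and $A'$ meet them. Put $c=\max(1,\sum c_j)$.

Let $S_{\le s}(Z_j)$ be spanned by the stated tangles in $Z_0$ that meet the discs in at most $s$ points. By general position, these subspaces exhaust $S(Z_j)$. A derivation for the $j$-th handle raises $s$ by at most $c_j$. Proposition \ref{prop:drill} therefore gives
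\[p(N)\dim S_{\le s}(Z_j)\le\dim S_{\le s+c_jN}(Z_{j-1}).\]
Iterating, we find
\[p(N)^g\dim S_{\le s}(M^\circ)\le(\dim H_{s+cN})^g.\]
Fix $s$ and let $N\to\infty$. Lemma \ref{lem:count} yields $\dim S_{\le s}(M^\circ)\le((m+n+1)c)^{dg}$. This is independent of $s$, so it bounds $\dim S_{m|n}(M^\circ)$. Now apply Corollary \ref{cor:exact} repeatedly.
\end{proof}

\section{Integrating out the odd generators}\label{sec:dec}

\subsection{Surgery presentations}
By Lickorish's theorem \cite{Lic}, $M$ is obtained by surgery on the closure of a framed pure braid $\varphi$ with $k\ge1$ strands. Let $B$ be its linking matrix. Let $Z$ be the exterior of $\varphi$ in a cube, marked along a vertical interval in the right face. Then $M^\circ$ is obtained from $Z$ by attaching $2$-handles along curves $\ell_1,\dots,\ell_k$. The curve $\ell_i$ runs up the right side of the $i$-th strand and returns down the front face.

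Colour the strands by $X_1,\dots,X_k\in\A$. A stated tangle in $Z$ then has a value, which is an operator on $X_1\otimes\dots\otimes X_k$ natural in each $X_j$. This defines a linear map $\ev$ on $S(Z)$. Let $\hat\varphi$ be the value of the empty tangle. Let $\LL$ be the image of $\ev$ for the trivial braid, an algebra under stacking. For $\varphi$ the image is
\[\EE:=\LL\hat\varphi=\hat\varphi\LL.\]
We write $S_0$, $H_0$, $\ev_0$, $\LL_0$, $\hat\varphi_0$ for the same constructions in $\Cz$. Elements of $\LL_0\hat\varphi_0$ act on $U$-modules by restriction, and are determined by this action.

For $y\in\EE$, let $\Delta_i(y)$ be the operator obtained by replacing $X_i$ with $X_i\otimes V$, and put $\Delta_0(y)=y\otimes1$. Let $R_{>i}$ be the $R$-matrix of $X_{i+1}\otimes\dots\otimes X_k$ with $V$. Define
\begin{equation}\label{eq:sigma}
\sigma_i(y)=R_{>i}^{-1}\,\Delta_i(y)\,R_{>i}\qquad(0\le i\le k).
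\end{equation}
This adds to $y$ an extra strand $V$, which passes in front of the strands $k,\dots,i+1$, runs up along the $i$-th strand, and returns in front. For $i=0$ it is simply a vertical strand in front of everything. We regard $\sigma_i(y)$ as a matrix with entries in $\EE$. Define $\sigma_i'$ in the same way, with the extra strand passing behind.

We shall see in Lemma \ref{lem:ported} that $\ev$ is injective. Granting this, we have the following description.

\begin{lemma}\label{lem:slide}
A functional $\psi$ on $\EE$ factors through $S(M^\circ)$ if and only if
\begin{equation}\label{eq:slide}
\psi(\sigma_i(y))=\psi(y)\,\id_V\qquad\text{for all }y\in\EE,\ 0\le i\le k.
\end{equation}
In that case the same identities hold for $\sigma_i'$.
\end{lemma}

\begin{proof}
In $M^\circ$, sliding the extra strand across the $i$-th handle turns $\sigma_i(y)$ into $\sigma_0(y)$. There the extra strand just crosses the ends of $y$, which has no effect by Lemma \ref{lem:yoneda}. The closing arcs of $\varphi$ can equally be pushed to the back face, which gives the claim for $\sigma_i'$.

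Conversely, $S(M^\circ)$ is the quotient of $S(Z)$ by handle slides. Given a slide, pull a finger of the moving strand along the band and on to the marking, and cut it there. The slide relation becomes a sum of entries of matrices $\sigma_i(y)-\sigma_0(y)$.
\end{proof}

\subsection{Ported diagrams}
We now describe $\EE$ using only the braiding of $\Cz$. Place on the $j$-th strand of $\varphi$ a \emph{bead} $K^{B_{jj}\chi}$, and put
\[\gamma=\hat\varphi_0\prod\nolimits_jK_j^{B_{jj}\chi},\qquad\EE_0=\LL_0\gamma.\]
A subscript $j$ on an element of $U$ means that it acts on $X_j$. The operator $K_j^{2\chi}$ is a meridian with an invertible colour, and hence a unit of $\LL_0$. So $\EE_0$ depends on the exponents of the beads only modulo $2$.

\begin{definition}
A \emph{ported diagram} is a stated $\Cz$-coloured ribbon graph in the cube, containing $\varphi$ with its beads, whose edges may end in ports on the strands of $\varphi$. It is evaluated in $\Cz$. An edge that runs along a strand is understood to pass through its bead.
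\end{definition}

Since ports are morphisms in $\Cz$, they slide along the strands, dragging their edges with them.

\begin{lemma}\label{lem:ported}
The maps $\ev$ and $\ev_0$ are injective, and $\EE$ is the span of the values of ported diagrams.
\end{lemma}

\begin{proof}
First let $\varphi$ be trivial and $k=1$, so that $S(Z)=H$.

Suppose $mn=0$. The kernel of $\ev$ does not contain $\emptyset$. It is stable under adding arcs near the boundary, because such arcs can be absorbed into the colour of the strand and into coupons above and below. By Lemma \ref{lem:der}, the kernel meets $\bigoplus_rP_r$ trivially. Adding core arcs coloured by the determinant is invertible, and moves any element of $H$ into $\bigoplus_r P_r$. So $\ev$ is injective. Taking a tensor product shows that $\ev_0$ is injective for all $m,n$.

For general $m,n$, the decomposition \eqref{eq:H} gives a basis of $H$ consisting of meridians coloured $\Ind Y$. One state runs over a basis vector $v$ of $Y$. The other runs over the dual of the basis $\tilde f_J\tilde e_Iv'$ of $\Ind Y$. By (P4), the value of such a meridian is
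\[e^J\sum\nolimits_{I'}\ev_0(u_{II'}h)\,f^{I'}.\]
Here $h\in H_0$ is the $(v',v)$ coefficient of $Y$, and $(u_{II'})$ is the matrix of coefficients of the $U_0$-module spanned by the $\tilde e_I$. This matrix is invertible over $H_0$. By (P3), the values therefore form a basis of $\Lambda^+\LL_0\Lambda^-$.

Next let $\varphi$ be trivial and $k$ arbitrary. The handlebody module $S(Z)$ is spanned by products of $k$ loops, of which the $j$-th encircles the strands $j,\dots,k$. The value of such a product is $\prod_j\Delta_{[j,k]}(x_j)$, where $x_j$ is a value for $k=1$ and $\Delta_{[j,k]}$ is the iterated coproduct. In a Hopf algebra the map $x\otimes x'\mapsto\Delta(x)(1\otimes x')$ is bijective. Hence $\ev$ is injective, and likewise $\ev_0$.

By (P1), all these values are sums of ported diagrams. Conversely, $\LL$ contains $\LL_0$ and the ports on $X_j\otimes\dots\otimes X_k$. Taking differences, it contains the single ports whose edges run straight to the marking. Together with $\LL_0$ these generate all ported diagrams: slide each port to the top, pull its edge to the marking, and cut it.

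Finally, let $\varphi$ be arbitrary. Ported diagrams span $\LL\gamma=\gamma\LL$. By (P4), each crossing of $\A$ is a sum of $\Cz$-crossings with ports. The same holds for a curl, with one factor $K^{\pm\chi}$ from the pivotal element. A strand of a pure braid has no self-crossings, so $\hat\varphi\in\LL\gamma$ and $\hat\varphi^{-1}\in\LL\gamma^{-1}$. Thus $\LL\hat\varphi=\LL\gamma$.
\end{proof}

By (P2) and (P3), $\EE$ is spanned by \emph{normal} diagrams. In these, each strand carries at its bottom one homogeneous $\Lambda^+$-port followed by one homogeneous $\Lambda^-$-port, and no other ports. We call the diagram \emph{full} on a strand if both degrees there equal $mn$.

Let $\omega\in U$ be a full pair of ports with their two invertible edges joined. It commutes with $U_0$. By (P1), $\Delta(\omega)$ equals $\omega\otimes K^{\pm2\chi}$ plus terms whose first factor is not full. We multiply $\omega$ by $K^{\mp2\chi}$, so that
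\begin{equation}\label{eq:omega}
\Delta(\omega)=\omega\otimes1+(\text{terms whose first factor is not full}).
\end{equation}
A diagram that is full on every strand equals $g\,\omega_1\cdots\omega_k$ with $g\in\EE_0$.

\begin{definition}
The \emph{Berezin integral} $\tau\colon\EE\to\EE_0$ sends $g\,\omega_1\cdots\omega_k$ to $g$, and vanishes on normal diagrams that fail to be full on some strand.
\end{definition}

This is well defined by (P3), as one sees by taking each $X_j$ to be an induced module. It is clearly surjective.

\subsection{Comparing the handle slides}
Assume $mn\ne0$. Let $\sigma_i^0$ be the operation \eqref{eq:sigma} formed in $\Cz$. Call a functional $\psi_0$ on $\EE_0$ \emph{invariant} if $\psi_0(\sigma^0_i(g))=\psi_0(g)\,\id_V$ for all $g$ and $i$. As in Lemma \ref{lem:slide}, such a functional is unchanged when an edge of any colour is slid across a handle.

\begin{proposition}\label{prop:main}
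The functionals on $S(M^\circ)$ are exactly the composites $\psi_0\circ\tau$ with $\psi_0$ invariant.
\end{proposition}

\begin{proof}
Let $f_j$ be the matrix in which an edge leaves the extra strand, passes in front of the strands $k,\dots,j+1$, and ends in a port $f$ on the $j$-th strand. Put $f_{>i}=\sum_{j>i}f_j$. By \eqref{eq:ports} and (P1),
\begin{equation}\label{eq:conj}
\sigma_i(y)=(1-f_{>i})\,(R^0_{>i})^{-1}\Delta_i(y)R^0_{>i}\,(1+f_{>i}).
\end{equation}
The matrix $f_{>i}$ has only the block $\Vo\to\Ve$.

\smallskip\noindent\emph{Step 1: a functional $\psi$ on $S(M^\circ)$ factors through $\tau$.}
By \eqref{eq:slide}, $\psi$ annihilates the block $\Ve\to\Vo$ of $\sigma_i(y)$. The outer factors in \eqref{eq:conj} do not affect this block. Let $y$ be normal, with a $\Lambda^-_b$-port on the $i$-th strand. The ports $e$ act first and annihilate $\Ve$, and the ports $f$ annihilate $\Vo$. So the block is the diagram in which one $W^-$-edge is split off the $\Lambda^-_b$-port and attached to the extra strand. The vertex $\Ve\otimes W^-\to\Vo$ is a nonzero multiple of the contraction. In other words, the two halves of the extra strand continue the two strands of $W^-=\Vo\otimes\Ve^*$.

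We claim that the entries of these blocks span all normal diagrams with a $\Lambda^-_{b-1}$-port on the $i$-th strand. Take such a diagram, with $1\le b\le mn$. The surjection $\Lambda_b^-\otimes(W^-)^*\to\Lambda^-_{b-1}$ splits, as $\Cz$ is semisimple. Insert it and a splitting on the edge of the port. Now a $\Lambda_b^-$-edge divides next to the port, and the $W^-$-edge that splits off returns into the diagram. From the two strands of that edge, pull one finger up and one finger down along the route of the extra strand, and cut both at the marking. The inner halves of the fingers form the extra strand. The outer halves, with the rest of the diagram, form a diagram $y$. This proves the claim.

Thus $\psi$ vanishes on a normal diagram unless all its $\Lambda^-$-ports have degree $mn$. The same argument applies to the block $\Vo\to\Ve$ of $\sigma_i'$, in which exactly one edge is split off the $\Lambda^+$-port. Hence $\psi=\psi_0\circ\tau$ for some $\psi_0$.

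\smallskip\noindent\emph{Step 2: the diagonal blocks.}
Let $\psi=\psi_0\circ\tau$ for an arbitrary $\psi_0$. Let $\bar\sigma_i(y)$ be the part of $(R^0_{>i})^{-1}\Delta_i(y)R^0_{>i}$ in which no port of $y$ is attached to the extra strand. It is block diagonal, and $\tau(\bar\sigma_i(y))=\sigma_i^0(\tau y)$ by \eqref{eq:omega}. The remaining terms are not full on the $i$-th strand, and stay so after multiplication by $f_{>i}$. Therefore
\begin{equation}\label{eq:expand}
\psi(\sigma_i(y))=\psi_0(\sigma_i^0(\tau y))+\sum_{j>i}\psi\big(\bar\sigma_i(y)f_j-f_j\bar\sigma_i(y)\big).
\end{equation}
The first term is block diagonal and the sum is off-diagonal. So if $\psi$ satisfies \eqref{eq:slide}, then $\psi_0$ is invariant. For the converse, we must show that the sum vanishes whenever $\psi_0$ is invariant.

\smallskip\noindent\emph{Step 3: the remaining block.}
Let $\psi_0$ be invariant and let $y$ be normal. We claim that there is a scalar $\kappa$, depending only on $m$, $n$ and $q$, such that for $j>i$,
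\begin{equation}\label{eq:kappa}
\psi(\bar\sigma_i(y)f_j)=\psi(\bar\sigma_0(y)f_j),\qquad\psi(f_j\bar\sigma_i(y))=\kappa\,\psi(\bar\sigma_0(y)f_j).
\end{equation}
By (P2), all these terms vanish unless $y$ is full on the other strands and has ports $\Lambda^+_{mn}$ and $\Lambda^-_{mn-1}$ on the $j$-th. So assume this.

In $\bar\sigma_i(y)f_j$, the new port lies just below the two old ones. In $f_j\bar\sigma_i(y)$ it lies at the top of the cube, and we slide it down until it is just above them. In both cases, (P2) shows that $\tau$ replaces the three ports by a coupon
\[W^-\otimes\Lambda^-_{mn-1}\otimes\Lambda^+_{mn}\longrightarrow\kk\]
beside the strand, together with the invertible meridian that normalizes $\omega$. By (P3) this coupon is nonzero, and the space of such coupons is one dimensional.

We now have $\Cz$-diagrams in $Z$. Nothing lies in front of the extra strand, so invariance lets us slide it across the $i$-th handle. This replaces $\bar\sigma_i$ by $\bar\sigma_0$ in both diagrams, and proves the first identity.

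In the second diagram, move the vertex on the extra strand from the top to the bottom. Its $W^-$-edge then runs up the front face and down along the $j$-th strand, so it follows $\ell_j$. Slide this edge across the $j$-th handle. It now goes directly from the vertex to the coupon. The two diagrams then differ only by the choice of coupon, by a fixed change of framing of the simple edge $W^-$, and by its crossings with the invertible meridian. These give a scalar $\kappa$ that does not depend on $\varphi$, $i$, $j$, $y$ or $\psi_0$. This proves \eqref{eq:kappa}.

The sum in \eqref{eq:expand} thus equals $(1-\kappa)\sum_{j>i}\psi(\bar\sigma_0(y)f_j)$. We determine $\kappa$ from an example. Let $\varphi$ be one strand with framing $1$, so that $M^\circ$ is a ball and $S(M^\circ)=\kk$. By Steps 1 and 2, a nonzero functional on this space has the form $\psi_0\circ\tau$ with $\psi_0$ invariant. It satisfies \eqref{eq:slide} for $i=0$, so
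\[(1-\kappa)\,\psi(\bar\sigma_0(y)f_1)=0\qquad\text{for all }y\in\EE.\]
The operation $\bar\sigma_0$ acts on the states of $y$ by an $R$-matrix of $U_0$, which is invertible. If $\kappa\ne1$, then $\psi$ would therefore annihilate every product of an element of $\EE$ with an entry of $f_1$. By (P2) and (P3), $\tau$ maps the span of these products onto $\EE_0$. This contradicts $\psi_0\ne0$, so $\kappa=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dec}]
If $mn=0$, the theorem follows from Corollary \ref{cor:exact}. Otherwise, Proposition \ref{prop:main} shows that $\tau$ identifies $S(M^\circ)$ with the quotient of $\EE_0$ by the entries of all $\sigma_i^0(g)-g\,\id_V$. It remains to remove the beads.

The diagonal of the symmetric matrix $B$ is congruent modulo $2$ to $Bw$ for some $w\in\Z^k$. Indeed, modulo $2$ we have $\sum_j B_{jj}v_j=v^{\mathsf T}Bv$, which vanishes on $\ker B$. So we may take the beads to be $K^{(Bw)_j\chi}$.

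Forgetting the beads identifies $\EE_0$ with $S_0(Z)$. Suppose that $K^\chi$ acts by $q^h$ on one of the colours $\Ve$, $\Vo$. The relations become the usual slide relations, except that a strand of this colour running along $\ell_i$ carries a factor $q^{h(Bw)_i}$. Let $l_j$ be the linking number of the part of a tangle in this colour with the $j$-th strand. The skein relations preserve $l_j$, and running along $\ell_i$ adds $B_{ij}$ to it. Rescaling each tangle by $\prod_jq^{hw_jl_j}$, for both colours, therefore removes the factors.

The quotient is thus $S_0(M^\circ)$. The space $S_0(Z)$ is the tensor product of the spaces for $\gl(m|0)$ and $\gl(0|n)$, and the slides of $\Ve$ and $\Vo$ act on separate factors. Hence
\[S_{m|n}(M^\circ)\simeq S_{m|0}(M^\circ)\otimes S_{0|n}(M^\circ).\]
Both assertions now follow from Corollary \ref{cor:exact}.
\end{proof}

\section{The \texorpdfstring{$\gl(1|1)$}{gl(1|1)}-skein module}\label{sec:11}

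\subsection{Cutting a link open}
From now on $m=n=1$. Then $T=V$, and the unknot is zero. The next argument uses the fact that a link can be cut open at any point, which also underlies the modified dimensions of \cite{GPT}.

\begin{proposition}\label{prop:cut}
We have $\Sk_{1|1}(M)\simeq\kk\oplus\big(S(M^\circ)/\kk\emptyset\big)$.
\end{proposition}

\begin{proof}
Since the unknot is zero, no relation involves the empty link. So $\Sk_{1|1}(M)=\kk\emptyset\oplus\Sk^+$, where $\Sk^+$ is spanned by the nonempty links. Put $P=V\otimes V^*$. Lemma \ref{lem:yoneda} identifies $S(M^\circ)$ with $\Sk(M^\circ;P)$, and $\kk\emptyset$ with the span of the trivial arc. Joining the two ends gives a surjection $S(M^\circ)/\kk\emptyset\to\Sk^+$.

To invert it, pull a finger from a nonempty link to the marking, and cut off its tip to obtain an element of $\Sk(M^\circ;P)$. We check that the choice of finger does not matter. It suffices to compare two disjoint fingers. Cutting both gives a tangle with boundary $P\otimes P$, and hence a $U$-linear map $P\otimes P\to S(M^\circ)$. The target is a trivial module, so this map is a sum of terms $h(\cdot)s$ with $h\in\Hom(P\otimes P,\kk)$ and $s\in S(M^\circ)$. The space of such $h$ is spanned by the two crossingless matchings. For each of them, closing the first copy of $P$ gives the same result as closing the second: zero for the side-by-side matching, and the cap for the nested one. So the two fingers give the same element.

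The finger can be attached outside the ball in which a skein relation is applied. The one exception is the relation that a lone unknot is zero, and the unknot is sent to the trivial arc. We obtain a well-defined inverse $\Sk^+\to S(M^\circ)/\kk\emptyset$.
\end{proof}

\subsection{Explicit formulas}
The weight lattice is $\Gamma=\Z\varepsilon\oplus\Z\delta$, with $(\varepsilon,\varepsilon)=1=-(\delta,\delta)$ and $(\varepsilon,\delta)=0$. We have $\chi=\varepsilon-\delta$, so $(\chi,\chi)=0$ and $t=K^\chi$ is central. Following \cite{Sar}, the odd generators satisfy $E^2=F^2=0$ and
\[EF+FE=\frac{t-t^{-1}}{z},\qquad\Delta E=E\otimes t^{-1}+1\otimes E,\qquad\Delta F=F\otimes1+t\otimes F.\]
The $R$-matrix is $(1+zF\otimes E)R^0$, where $R^0$ acts on weights $\nu,\nu'$ by $q^{(\nu,\nu')}$. On vectors of weight $\nu$, the twist is
\begin{equation}\label{eq:twist}
\theta=q^{(\nu,\nu)}t^{-1}(1+\omega),\qquad\omega=ztFE.
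\end{equation}

Elements of $\EE_0$ are functions on $\Gamma^k$. Put $Q(\nu)=\sum_{i,j}B_{ij}(\nu_i,\nu_j)$, and let $b$ be the diagonal of $B$. Then $\EE_0$ has the basis
\[g_\mu(\nu)=q^{Q(\nu)+(\mu,\nu)},\qquad\mu\in b\chi+2\Gamma^k.\]
A functional on $\EE_0$ is invariant exactly when it is invariant under all translations. Translation by $\eta\in\Gamma^k$ acts by
\begin{equation}\label{eq:transl}
g_\mu\longmapsto q^{Q(\eta)+(\mu,\eta)}g_{\mu+2B\eta}.
\end{equation}

\begin{lemma}\label{lem:dim11}
We have $\dim S(M^\circ)=|\Tors H_1(M)|^2$.
\end{lemma}

\begin{proof}
An orbit of indices $\mu$ supports an invariant functional exactly when its stabilizer $\ker B$ acts trivially in \eqref{eq:transl}. This means that $\mu$ lies in the rational span of $B\Gamma^k$. Such $\mu$ exist, since $b\equiv Bw$ modulo $2$. Their orbits form a torsor over the torsion subgroup of $\Gamma^k/B\Gamma^k=H_1(M)\otimes\Gamma$. Now apply Proposition \ref{prop:main}.
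\end{proof}

\begin{lemma}\label{lem:empty}
The empty skein is nonzero in $S(M^\circ)$ if and only if $b_1(M)=0$.
\end{lemma}

\begin{proof}
The empty skein has value $\hat\varphi$, and $b_1(M)=0$ exactly when $\det B\ne0$. The elements
\[\hat e_j=E_j\,t_{j+1}^{-1}\cdots t_k^{-1},\qquad\hat f_j=z\,t_jF_j\,t_{j+1}\cdots t_k\]
lie in $\LL$. They square to zero and anticommute, except that $\hat e_j\hat f_j+\hat f_j\hat e_j=t_j^2-1$. Also $\omega_j=\hat f_j\hat e_j$.

Suppose $\det B\ne0$. Let $\mathcal R$ be the ring generated by the $\hat e_j$, $\hat f_j$ and $t_j^{\pm2}$. Conjugation by any of the operators $\gamma$ multiplies $\hat e_j$ and $\hat f_j$ by monomials in the $t_i^{2}$. The framed pure braid group is generated by the full twists on intervals $[a,a']$ of strands. By \eqref{eq:twist}, such a twist is the corresponding $\gamma$ times a monomial in the $t_i^2$ and the unit
\[1+\Big(\sum_{j=a}^{a'}t_a^2\cdots t_{j-1}^2\hat f_j\Big)\Big(\sum_{j=a}^{a'}\hat e_j\Big)\in\mathcal R.\]
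Hence $\hat\varphi=u\gamma$ with $u\in\mathcal R$. Setting all $t_j^2=1$ turns $\mathcal R$ into an exterior algebra. There the displayed unit is an exponential, so $u$ becomes $\exp\big(\sum B_{ij}\hat f_i\hat e_j\big)$. The coefficient of $\omega_1\cdots\omega_k$ in this element is $\det B$. Therefore $\tau(\hat\varphi)$ is a combination of the $g_\mu$ with $\mu\in\Z^k\chi$, and its coefficients sum to $\det B$.

Since $B$ is nonsingular, a translation relating two such indices has $\eta\in\Z^k\chi$. The scalar in \eqref{eq:transl} is then $1$. So there is an invariant functional $\psi_0$ equal to $1$ on all these $g_\mu$, and $\psi_0(\tau\hat\varphi)=\det B\ne0$.

Suppose instead that $\det B=0$. Choose $v\in\ker B$ and $j$ with $v_j\ne0$, and let $\psi=\psi_0\circ\tau$ be any functional on $S(M^\circ)$. The total action of $E$ is $\hat e=\sum_i\hat e_i$, which commutes with $\hat\varphi$. For $y=\hat f_jt_j^{2N}\hat\varphi$, the off-diagonal entry of $\sigma_0'(y)$ is a nonzero multiple of
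\[\hat ey+y\hat e=(t_j^2-1)\,t_j^{2N}\hat\varphi.\]
By Lemma \ref{lem:slide}, $\psi(t_j^{2N}\hat\varphi)$ is therefore independent of $N$. On the other hand, invariance under translation by $v\varepsilon$ forces $\psi_0(g_\mu)=0$ unless $(\mu,v\varepsilon)=0$. Multiplication by $t_j^{2N}$ adds $2Nv_j$ to this pairing. For large $N$, then, $\psi_0$ annihilates every term of $\tau(t_j^{2N}\hat\varphi)$. Hence $\psi(\hat\varphi)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:11}]
Combine Proposition \ref{prop:cut} with Lemmas \ref{lem:dim11} and \ref{lem:empty}.
\end{proof}

\end{document}
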